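\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{probl}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\prob}{\operatorname{prob}}

\begin{document}

\title[The sharp reverse Loomis--Whitney inequality]{On the sharp constant in the reverse Loomis--Whitney inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is concerned with the $\LW$-number $\lambda(n)$, the largest $\gamma$ such that every convex body $K$ in $\R^n$ satisfies $\vol_n(K)^{n-1}\ge\gamma\prod_{i=1}^n\vol_{n-1}(K|u_i^\perp)$ for some orthonormal basis $\{u_1,\dots,u_n\}$. So far it was known exactly only for $n=2$, and otherwise up to an exponential factor. We prove that
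$$
\lambda(n)=\frac{2^n\,n!}{n^n\,(n+1)^{(n+1)/2}}
$$
if and only if there is a Hadamard matrix of order $n+1$. In all other dimensions $\lambda(n)$ is larger, and we estimate the excess from both sides by the distance between sign matrices and orthogonal matrices. In particular, $\lambda(3)=1/9$ and $\sqrt n\,\lambda(n)^{1/n}\to2/e$. Simplices give the worst case in infinitely many dimensions, and fail to do so in infinitely many others. Analogous results are obtained for symmetric bodies.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

\subsection{The Loomis--Whitney inequality and its reverse}
Let $n\ge2$, let $\CK^n$ be the class of convex bodies in $\R^n$, and let $\CK^n_o$ consist of its origin symmetric members. An orthonormal basis $F=\{u_1,\dots,u_n\}$ is called a {\em frame}. By the inequality of Loomis and Whitney \cite{LW}, the ratio
$$
\Lambda(K;F)=\frac{\vol_n(K)^{n-1}}{\prod_{i=1}^n\vol_{n-1}(K|u_i^\perp)}
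$$
never exceeds $1$. For a fixed frame it can be arbitrarily small. Campi, Gritzmann and Gronchi \cite{CGG} therefore let the frame depend on the body. They introduced the {\em $\LW$-constant} $\Lambda(K)=\max_F\Lambda(K;F)$ and the {\em $\LW$-numbers}
$$
\lambda(n)=\inf_{K\in\CK^n}\Lambda(K),\qquad \lambda_o(n)=\inf_{K\in\CK^n_o}\Lambda(K),
$$
and asked for their values.

\subsection{Earlier bounds}
It is shown in \cite{CGG} that $\lambda(2)=\lambda_o(2)=\frac12$ and that $\lambda(n)\ge\binom{2n}{n}(2n)^{-n}$. Koldobsky, Saroglou and Zvavitch \cite{KSZ} then proved that $\sqrt n\,\lambda(n)^{1/n}$ lies between two positive absolute constants. Their upper bound comes from Ball's body with large shadows \cite{Ball-a}, and their lower bound from his reverse isoperimetric inequality \cite{Ball-b}. The constants are left unspecified in \cite{KSZ}, but if Ball's constants are carried through the argument it gives
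\begin{equation}\label{eq-KSZ}
\lambda(n)\ge\beta_n:=\frac{2^n\,n!}{n^n\,(n+1)^{(n+1)/2}},\qquad \lambda_o(n)\ge n^{-n/2}.
\end{equation}
To our knowledge these are the best bounds available, and no exact value has been determined for $n\ge3$. For the dual problem, with sections in place of projections, see \cite{AB}.

We decide when the bounds (\ref{eq-KSZ}) are sharp, and we improve them whenever they are not. The answer is governed by Hadamard matrices.

The paper proceeds as follows. Section \ref{sec-prelim} fixes notation, and Section \ref{sec-main} states the results and the questions that remain. In Section \ref{sec-frames} the problem is turned into an affine invariant one. Section \ref{sec-upper} contains the upper bounds. Section \ref{sec-BL} proves a dimension-free stability estimate for the Brascamp--Lieb inequality, which yields the lower bounds in Section \ref{sec-lower}. Section \ref{sec-three} treats symmetric bodies in $\R^3$.

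\section{Preliminaries}\label{sec-prelim}

We write $[m]=\{1,\dots,m\}$ and $t_+=\max\{t,0\}$. The symbol $\|\cdot\|$ stands for the Euclidean norm of vectors and the Frobenius norm of matrices, $\B^n$ is the unit ball, and $h_K$ is the support function of $K$. The following facts on convex bodies can be found in \cite{Schneider}.

The {\em projection body} $\Pi K$ is given by $h_{\Pi K}(u)=\vol_{n-1}(K|u^\perp)$ for unit vectors $u$. It depends continuously on $K$, and $\Pi(TK)=|\det T|\,(T^{-1})^T\Pi K$ for $T\in GL(n)$. For $Z\in\CK_o^n$ and $K\in\CK^n$ we put
$$
M(Z)=\max_{z_1,\dots,z_n\in Z}|\det(z_1,\dots,z_n)|,\qquad
\Lambda_*(K)=\frac{\vol_n(K)^{n-1}}{M(\Pi K)}.
$$
Then $\Lambda_*$ is continuous and affine invariant.

The {\em area vectors} $a_1,\dots,a_m$ of a polytope $P$ are its outer facet normals, scaled so that their lengths are the facet volumes. They satisfy $\sum_ja_j=0$, $\sum_jh_P(a_j)=n\vol_n(P)$ and $\Pi P=\frac12\sum_j[-a_j,a_j]$. As the determinant is multilinear,
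\begin{equation}\label{eq-M}
M(\Pi P)=2^{-n}\max_{s_1,\dots,s_m\in\{\pm1\}^n}\Big|\det\sum_{j=1}^ms_ja_j^T\Big|.
\end{equation}
By Minkowski's theorem, nonzero vectors that span $\R^n$ and have sum $0$ are the area vectors of a polytope, once vectors of equal direction have been added up. The polytope can be taken origin symmetric if the family of vectors is. Minkowski's inequality reads
\begin{equation}\label{eq-Mink}
\vol_n(P)^{n-1}\vol_n(L)\le\Big(\frac1n\sum_{j=1}^mh_L(a_j)\Big)^n,\qquad L\in\CK^n.
\end{equation}

We also need Ball's volume ratio theorem \cite{Ball-b}. Every $K\in\CK^n$ has an affine image that contains $\B^n$ and has volume at most $n^{n/2}(n+1)^{(n+1)/2}/n!$. Every $K\in\CK^n_o$ has a linear image that contains $\B^n$ and has volume at most $2^n$.

A {\em sign matrix} has all entries in $\{\pm1\}$. Let $D(N)$ be the largest determinant of an $N\times N$ sign matrix; see \cite{BEHO} for a survey. It is nondecreasing in $N$. We call $N$ a {\em Hadamard order} if some $N\times N$ sign matrix has orthogonal columns, that is, if $D(N)=N^{N/2}$. The Hadamard conjecture asserts that every multiple of $4$ is such an order. Let $g(N)$ be the least integer $g\ge0$ for which $N+g$ is a Hadamard order. A theorem of Livinskyi \cite{Liv} gives $g(N)=O(N^{1/6})$; see \cite[Section 6]{BOS}. Finally, let
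$$
\kappa(N)=\min\big\{\|N^{-1/2}S-O\|^2:\ S\in\{\pm1\}^{N\times N},\ O\in O(N)\big\}.
$$
Clearly $\kappa(N)=0$ if and only if $N$ is a Hadamard order. Finding $\kappa(N)$ amounts to maximizing $\sum_{i,j}|O_{ij}|$ on $O(N)$, a problem studied in \cite{BCS}.

\section{Main results and open problems}\label{sec-main}

We begin with the exact values.

\begin{thm}\label{thm-exact}
We have $\lambda(n)=\beta_n$ if and only if $n+1$ is a Hadamard order, and $\lambda_o(n)=n^{-n/2}$ if and only if $n$ is a Hadamard order.
\end{thm}

Thus $\lambda(3)=\frac19$ and $\lambda_o(4)=\frac1{16}$. The formula for $\lambda(n)$ holds whenever $n+1$ is a power of $2$ and, by \cite{EKLO}, for every $n\equiv3\pmod4$ below $2395$. Its validity for all $n\equiv3\pmod 4$ is equivalent to the Hadamard conjecture.

Theorem \ref{thm-exact} is an immediate consequence of (\ref{eq-main}) and (\ref{eq-main-o}) below, which hold in every dimension.

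\begin{thm}\label{thm-main}
There is an absolute constant $\alpha>0$ such that, for all $n\ge2$,
\begin{align}
e^{\alpha\kappa(n+1)}&\le\frac{\lambda(n)}{\beta_n}\le\min\big\{(n+1)^{9\kappa(n+1)},\ (2\pi e)^{g(n+1)/2}\big\},\label{eq-main}\\
e^{\alpha\kappa(n)}&\le n^{n/2}\lambda_o(n)\le\min\big\{n^{9\kappa(n)},\ e^{g(n)/2}\big\}.\label{eq-main-o}
\end{align}
\end{thm}

Stirling's formula gives $\beta_n\sim\sqrt{2\pi/e}\,\big(2/(e\sqrt n)\big)^n$. Moreover $\kappa(N)\ge\frac1{25}$ if $N\ge3$ and $4\nmid N$, by Lemma \ref{lem-kappa}. Hence we obtain the following.

\begin{cor}\label{cor-asympt}
\begin{enumerate}
\item As $n\to\infty$,
$$
\lambda(n)=\Big(\frac{2}{e\sqrt n}\Big)^ne^{O(n^{1/6})},\qquad\lambda_o(n)=n^{-n/2}e^{O(n^{1/6})}.
$$
\item If $4\nmid n+1$, then $\lambda(n)\ge e^{\alpha/25}\beta_n$. If $n\ge3$ and $4\nmid n$, then $\lambda_o(n)\ge e^{\alpha/25}n^{-n/2}$.
\item If the Hadamard conjecture is true, then $\lambda(n)\le(2\pi e)^{3/2}\beta_n$ and $\lambda_o(n)\le e^{3/2}n^{-n/2}$ for all $n$.
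\end{enumerate}
\end{cor}

The proofs start from a formula for the worst position of a given body.

\begin{thm}\label{thm-affine}
For every $K\in\CK^n$,
$$
\inf_{T\in GL(n)}\Lambda(TK)=\Lambda_*(K).
$$
In particular, the infimum of $\Lambda$ over all parallelotopes is $1/D(n)$, and its infimum over all simplices is
\begin{equation}\label{eq-simplex}
\frac{2^n\,n!}{n^n\,D(n+1)}.
\end{equation}
\end{thm}

The number (\ref{eq-simplex}) equals $\lambda(n)$ for $n=2$ and whenever $n+1$ is a Hadamard order. (This corrects a statement in \cite{CGG}; see Remark \ref{rem-correction}.) It is therefore natural to expect that (\ref{eq-simplex}) equals $\lambda(n)$ in all dimensions, and likewise that $\lambda_o(n)=1/D(n)$. Both guesses are wrong.

\begin{thm}\label{thm-not-simplex}
For $n=6$, and for all sufficiently large $n$ such that $n+2$ is a Hadamard order, $\lambda(n)$ is strictly smaller than (\ref{eq-simplex}).
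\end{thm}

\begin{thm}\label{thm-three}
We have $\lambda_o(3)=\frac29<\frac14=1/D(3)$. The value $\frac29$ is approached by linear images of the octahedron.
\end{thm}

The bodies behind Theorem \ref{thm-not-simplex} are products of two simplices. There is a parallel in the problem of maximizing the volume of $\Pi K$. There the cube was beaten by Brannen \cite{Brannen}, and the simplex has recently been beaten by polytopes with at most $n+2$ facets \cite{FHLX} and by a product of two simplices \cite{OpenAI}.

We do not determine $\lambda(n)$ when $n\ge 4$ and $n+1$ is not a Hadamard order. The bounds in terms of $\kappa$ in (\ref{eq-main}) fix $\log(\lambda(n)/\beta_n)$ only up to a factor of order $\log n$. Theorem \ref{thm-main} and Lemma \ref{lem-kappa} also show that the error term in Corollary \ref{cor-asympt}(1) is tied to the maximal determinant problem. For instance, a bound $\lambda(n)\le n^{O(1)}\beta_n$ for all $n$ would imply $D(N)\ge N^{N/2}e^{-O(\log^2N)}$ for all $N$, which appears to be open.

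\begin{probl}
Is $\lambda(n)$ given by (\ref{eq-simplex}) when $4\mid n$? In particular, is $\lambda(4)=\frac1{32}$?
\end{probl}

\section{Projection bodies and worst positions}\label{sec-frames}

The first half of the next proof is the familiar greedy construction of a bounding box, which is also used in \cite[Section 7]{CGG}. The second half shows that nothing better can be done for very elongated bodies.

\begin{proof}[Proof of Theorem \ref{thm-affine}]
Let $Z=\Pi K$. Given $u_1,\dots,u_{i-1}$, let $P_i$ be the orthogonal projection onto $\{u_1,\dots,u_{i-1}\}^\perp$, let $z_i\in Z$ maximize $\|P_iz\|$, and put $u_i=P_iz_i/\|P_iz_i\|$. This defines a frame with $h_Z(u_i)=\|P_iz_i\|$, so
$$
\prod_{i=1}^nh_Z(u_i)=|\det(z_1,\dots,z_n)|\le M(Z).
$$
Thus $\Lambda(K)\ge\Lambda_*(K)$, and by affine invariance $\Lambda(TK)\ge\Lambda_*(K)$ for all $T$.

For the converse, note that every nonsingular linear image of $Z$ is of the form $\Pi(TK)$. We may therefore assume that $M(Z)$ is attained at $e_1,\dots,e_n$. For $t>1$ let $\tau_k=t^{2k}$ and $Z_t=\diag(\tau_1,\dots,\tau_n)Z$, so that $M(Z_t)=\prod_k\tau_k$. For a frame with vectors $u_i=(u_{i1},\dots,u_{in})^T$ we have
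$$
h_{Z_t}(u_i)\ge\mu_i:=\max_k\tau_k|u_{ik}|.
$$
It suffices to show that $\prod_i\mu_i\ge(1-o(1))\prod_k\tau_k$ as $t\to\infty$, uniformly in the frame.

Suppose that $\prod_i\mu_i\le\prod_k\tau_k$. The matrix $(\tau_ku_{ik}/\mu_i)$ then has entries in $[-1,1]$ and a determinant of absolute value at least $1$. The transpose of its inverse is $(\mu_iu_{ik}/\tau_k)$, so Cramer's rule gives
$$
|u_{ik}|\le(n-1)!\,\min\{\mu_i/\tau_k,\ \tau_k/\mu_i\}.
$$
For each $i$, at most one $k$ satisfies $t^{-1}<\tau_k/\mu_i<t$, and all other $k$ have $|u_{ik}|\le(n-1)!/t$. Hence there is an index $\pi(i)$ with $u_{i\pi(i)}^2\ge1-(n!/t)^2$. For large $t$ the map $\pi$ is a permutation, because $(u_{ik})$ is orthogonal. It follows that $\prod_i\mu_i\ge(1-(n!/t)^2)^{n/2}\prod_k\tau_k$, as required.

The unit cube has projection body $[-1,1]^n$, so its value of $\Lambda_*$ is $1/D(n)$. The simplex $S=\conv\{0,e_1,\dots,e_n\}$ has volume $1/n!$ and area vectors $-e_i/(n-1)!$ and $(e_1+\dots+e_n)/(n-1)!$. By (\ref{eq-M}),
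$$
M(\Pi S)=\frac{\max|\det(s_1-s_0,\dots,s_n-s_0)|}{2^n\,((n-1)!)^n}=\frac{D(n+1)}{2^n\,((n-1)!)^n}.
$$
Indeed, up to sign the determinant is that of the matrix with columns $(s_j,1)$, $0\le j\le n$, and every sign matrix takes this form after negating columns. This gives (\ref{eq-simplex}).
\end{proof}

As a consequence, $\lambda(n)$ and $\lambda_o(n)$ are the infima of $\Lambda_*$ over the polytopes in $\CK^n$ and in $\CK_o^n$, respectively.

\begin{rem}\label{rem-correction}{\rm
In \cite[Theorem 3]{CGG} it is stated that $\Lambda(S)>n!/(2^{n-2}n^n)$ for all simplices $S$ when $n\ge3$. This is incompatible with (\ref{eq-simplex}) as soon as $D(n+1)>4^{n-1}$, for example for $n=11$, where $D(12)=12^6$. The proof there uses the claim that the projection of a simplex onto the hyperplane of its largest facet has less than twice the volume of that facet. To see that this can fail, take a $4$-dimensional base in $\R^5$ and place the apex slightly above the point with barycentric coordinates $(0.9,0.9,0.9,-0.85,-0.85)$. The base is then the largest facet, while the projection has $2.7$ times its volume.}
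\end{rem}

\section{Upper bounds}\label{sec-upper}

We first relate $\kappa$ to divisibility and to determinants.

\begin{lem}\label{lem-kappa}
For $N\ge2$ we have $D(N)\ge N^{N/2-9\kappa(N)}$. If $N\ge3$ and $4\nmid N$, then $\kappa(N)\ge\frac1{25}$.
\end{lem}

\begin{proof}
Let $X=N^{-1/2}S$ attain $\kappa=\kappa(N)$. Its singular values satisfy $\sum_i\sigma_i^2=N$ and $\sum_i(\sigma_i-1)^2=\kappa$, hence $\sum_i(\sigma_i-1)=-\kappa/2$. Let $k$ of them be smaller than $\frac12$; then $k\le4\kappa$ and $k<N$. Since $\log\sigma\ge(\sigma-1)-(\sigma-1)^2$ for $\sigma\ge\frac12$, the product of the other $N-k$ is at least $e^{-3\kappa/2}$. So the squares of the $\binom Nk^2\le N^{2k}$ minors of $X$ of order $N-k$ add up to at least $e^{-3\kappa}$. Taking the largest minor, we get
$$
D(N)\ge D(N-k)\ge N^{(N-k)/2}N^{-k}e^{-3\kappa/2}\ge N^{N/2-9\kappa}.
$$

If $4\nmid N$, no three columns of $S$ are pairwise orthogonal. So at least $\binom N3/(N-2)$ pairs of columns have a nonzero integer inner product, and $\|X^TX-I\|^2\ge(N-1)/(3N)\ge\frac29$. On the other hand $\|X^TX-I\|\le2\sqrt\kappa+\kappa$, which forces $\kappa\ge\frac1{25}$.
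\end{proof}

Next we use the rows of a Hadamard matrix as area vectors. The way in which volumes are estimated below goes back to Ball \cite{Ball-a}.

Let $N=n+1$, and let $H$ be a Hadamard matrix of order $m\ge N$ with first column $\mathbf 1=(1,\dots,1)^T$. Let $E\subset\R^m$ be the span of the first $N$ columns. Let $p$ be the density of the orthogonal projection onto $E^\perp$ of a vector with $m$ independent standard exponential coordinates. In particular
$$
p(0)=\int_{E\cap[0,\infty)^m}e^{-\mathbf 1^Ty}\,dy,
$$
which equals $1$ if $m=N$.

\begin{lem}\label{lem-construction}
With this notation, $\beta_n/\lambda(n)\ge(m/N)^{N/2}p(0)$.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_m\in\{\pm1\}^n$ be the rows formed by columns $2,\dots,N$ of $H$. Then $\sum_js_j=0$ and $\sum_js_js_j^T=mI$. Let $P$ have the area vectors $s_j$. Then (\ref{eq-M}) gives $M(\Pi P)\ge(m/2)^n$. For $L=\{x:s_j^Tx\le1,\ j\in[m]\}$, (\ref{eq-Mink}) gives $\vol_n(P)^{n-1}\vol_n(L)\le(m/n)^n$. Therefore
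$$
1/\lambda(n)\ge1/\Lambda_*(P)\ge(n/2)^n\vol_n(L).
$$
The map $(x,t)\mapsto(t-s_j^Tx)_{j\in[m]}$ is $\sqrt m$ times an isometry of $\R^N$ onto $E$. It takes the cone $\{(x,t):t\ge0,\ x\in tL\}$ onto $E\cap[0,\infty)^m$, and the coordinates of the image of $(x,t)$ add up to $mt$. Hence
$$
p(0)=m^{N/2}\vol_n(L)\int_0^\infty t^ne^{-mt}\,dt=n!\,m^{-N/2}\vol_n(L),
$$
and the assertion follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm-main}]
Theorem \ref{thm-affine} gives $\lambda(n)/\beta_n\le N^{N/2}/D(N)$ and $n^{n/2}\lambda_o(n)\le n^{n/2}/D(n)$. The bounds in terms of $\kappa$ now follow from Lemma \ref{lem-kappa}.

Apply Lemma \ref{lem-construction} with $m=N+g(N)$. The density $p$ is log-concave, has identity covariance, and has mean $0$ because $\mathbf 1\in E$. By Jensen's inequality, and since the Gaussian has the largest entropy for given covariance,
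$$
\log p(0)\ge\int p\log p\ge-\frac{g(N)}2\log(2\pi e).
$$
This completes the upper bound in (\ref{eq-main}).

In the symmetric case let $s_1,\dots,s_m$ be the rows formed by $n$ columns of a Hadamard matrix of order $m=n+g(n)$. Let $P\in\CK_o^n$ have the area vectors $\pm s_j$, so that $M(\Pi P)\ge m^n$, and let $L=\{x:|s_j^Tx|\le1,\ j\in[m]\}$. The body $\sqrt m\,L$ is congruent to a central section of $[-1,1]^m$. By Vaaler's theorem \cite{Vaaler}, every such $n$-dimensional section has volume at least $2^n$. With (\ref{eq-Mink}) we obtain
$$
\Lambda_*(P)\le\frac{(2/n)^n}{\vol_n(L)}\le\frac{m^{n/2}}{n^n}\le n^{-n/2}e^{g(n)/2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-not-simplex}]
We apply Lemma \ref{lem-construction} with $n=2k$ and $m=n+2$. Now $E^\perp$ is spanned by the last column of $H$, which has $k+1$ entries of each sign. Thus $p$ is the density of $(\Gamma-\Gamma')/\sqrt m$, where $\Gamma$ and $\Gamma'$ are independent with density $t^ke^{-t}/k!$, and
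$$
p(0)=\sqrt m\int_0^\infty\Big(\frac{t^ke^{-t}}{k!}\Big)^2dt=\sqrt m\,\binom{2k}{k}2^{-2k-1}.
$$
For $n=6$ this gives $1/\lambda(6)\ge648$. Since $D(7)=576$, the reciprocal of (\ref{eq-simplex}) is only $583.2$.

In general it suffices to show that $(m/N)^Np(0)^2>D(N)^2/N^N$. The left-hand side tends to $e/(2\pi)=0.4326\ldots$ as $n\to\infty$. We have $N\equiv3\pmod4$, and for such $N\ge63$ Ehlich \cite{Ehlich} proved that
$$
D(N)^2\le\frac{4\cdot11^6}{7^7}\,N^7(N-3)^{N-7}.
$$
So the upper limit of the right-hand side is at most $4\cdot11^6/(7^7e^3)=0.4283\ldots$
\end{proof}

\section{Stability in the Brascamp--Lieb inequality}\label{sec-BL}

Throughout this section, $u_1,\dots,u_m$ are unit vectors in $\R^N$ and $c_1,\dots,c_m$ are positive numbers with $\sum_jc_ju_ju_j^T=I$; in particular $\sum_jc_j=N$. Let $U$ be the matrix with columns $\sqrt{c_j}\,u_j$. Then $Q=U^TU$ is an orthogonal projection in $\R^m$. Writing $\rho_{jk}=u_j^Tu_k$, we have $Q_{jk}=\sqrt{c_jc_k}\,\rho_{jk}$ and $\sum_kQ_{jk}^2=c_j$. We measure how far the system is from an orthonormal basis by
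$$
\varepsilon=\sum_{j,k=1}^mc_jc_k\,\rho_{jk}^2(1-\rho_{jk}^2).
$$

\begin{prop}\label{prop-BL}
There is an absolute constant $\alpha_0>0$ with the following property. Let $f$ be the standard exponential density or the uniform density on $(-1,1)$, let $l_1,\dots,l_m>0$, and let $f_j(s)=l_j^{-1}f(s/l_j)$. Then
$$
\int_{\R^N}\prod_{j=1}^mf_j(u_j^Tz)^{c_j}\,dz\le e^{-\alpha_0\varepsilon}.
$$
\end{prop}

With $1$ on the right this is the geometric Brascamp--Lieb inequality, and we follow Barthe's transportation proof of it \cite{Barthe}. That proof was used to obtain stability results in \cite{BH} and \cite{BFH}, with constants that depend on the dimension. Here it is essential that $\alpha_0$ does not. We begin with a strengthening of the determinant inequality of Ball and Barthe.

\begin{lem}\label{lem-det}
For $t_1,\dots,t_m>0$,
$$
\theta(t):=\log\det\Big(\sum_jc_jt_ju_ju_j^T\Big)-\sum_jc_j\log t_j\ge\frac16\sum_{j<k}Q_{jk}^2\Big(1-\frac{\min\{t_j,t_k\}}{\max\{t_j,t_k\}}\Big)^2.
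$$
\end{lem}

\begin{proof}
For $r>0$ let $R=\diag\big(1/(t_j+r)\big)$. The formula $\log x=\int_0^\infty\big(\frac1{1+r}-\frac1{x+r}\big)dr$ gives
$$
\theta(t)=\int_0^\infty\tr\big(URU^T-(UR^{-1}U^T)^{-1}\big)\,dr.
$$
Write $R$ in block form with respect to the range and the kernel of $Q$. By the Schur complement formula the integrand equals $\tr(R_{12}R_{22}^{-1}R_{21})$. Since $R_{22}\le r^{-1}I$, it is at least
$$
r\|R_{21}\|^2=r\big(\tr(R^2Q)-\tr(RQRQ)\big)=r\sum_{j<k}Q_{jk}^2\Big(\frac1{t_j+r}-\frac1{t_k+r}\Big)^2.
$$
Finally, for $a\ge b>0$ we have $\frac1{b+r}-\frac1{a+r}\ge\big(1-\frac ba\big)\frac b{(b+r)^2}$, and $\int_0^\infty rb^2(b+r)^{-4}dr=\frac16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-BL}]
Denote the integral by $V$. We may assume that $V>0$ and that $l_1\ge\dots\ge l_m$.

Let $\gamma_N$ be the standard Gaussian density on $\R^N$, and let $\psi$ be the increasing map that transports $\gamma_1$ to $f$, so that $f(\psi)\psi'=\gamma_1$. Then $|\psi''|\le1$. Indeed, in the uniform case $\psi'=2\gamma_1$. In the exponential case $\psi'(x)=\gamma_1(x)/\int_x^\infty\gamma_1$, and $\psi''(x)$ is positive and equals $1$ minus the variance of a standard Gaussian conditioned to exceed $x$. Hence $\chi=\min\{\psi',1\}$ is bounded, $1$-Lipschitz and not constant. Let $v>0$ be its variance with respect to $\gamma_1$.

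On the open convex set where the integrand is positive, define
$$
\eta_j(z)=\psi^{-1}(u_j^Tz/l_j),\qquad t_j(z)=\frac1{l_j\psi'(\eta_j(z))},\qquad\Phi(z)=\sum_jc_j\eta_j(z)u_j.
$$
The differential $\Phi'=\sum_jc_jt_ju_ju_j^T$ is positive definite, so $\Phi$ is a diffeomorphism onto its image. Put
$$
\omega=\sum_jc_j\eta_j^2-\|\Phi\|^2=\sum_jc_j(\eta_j-u_j^T\Phi)^2\ge0.
$$
Since $f_j(u_j^Tz)=\gamma_1(\eta_j)t_j$, we have
$$
\prod_jf_j(u_j^Tz)^{c_j}=e^{-\theta(t)-\omega/2}\,\gamma_N(\Phi)\det\Phi'.
$$
In particular $V\le1$. Let $z$ now be a random vector with density $V^{-1}\prod_jf_j(u_j^Tz)^{c_j}$. By the last identity, the relative entropy of the law of $\Phi(z)$ with respect to $\gamma_N$ is
$$
\mathcal H=-\log V-\E\big(\theta(t)+\omega/2\big).
$$
Talagrand's inequality \cite{Talagrand} says that $\Phi(z)$, and hence $z$, can be coupled with a standard Gaussian vector $G$ in such a way that $\E\|\Phi(z)-G\|^2\le2\mathcal H$. Let $G_j=u_j^TG$. Expanding the squares shows that $\sum_jc_j(\eta_j-G_j)^2=\omega+\|\Phi-G\|^2$. Therefore
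\begin{equation}\label{eq-deficit}
-\log V\ge\E\Big(\theta(t)+\frac12\sum_jc_j(\eta_j-G_j)^2\Big).
\end{equation}

Let $j<k$, and suppose that $\chi(\eta_j)>\chi(\eta_k)$. Then $\psi'(\eta_j)>\psi'(\eta_k)$, and as $l_j\ge l_k$,
$$
1-\frac{t_j}{t_k}\ge1-\frac{\psi'(\eta_k)}{\psi'(\eta_j)}\ge\chi(\eta_j)-\chi(\eta_k).
$$
So Lemma \ref{lem-det} yields $\sum_{j<k}Q_{jk}^2(\chi(\eta_j)-\chi(\eta_k))_+^2\le6\theta(t)$. Using the Lipschitz property of $\chi$ and $\sum_kQ_{jk}^2=c_j$, we get
\begin{equation}\label{eq-chi}
\sum_{j<k}Q_{jk}^2\big(\chi(G_j)-\chi(G_k)\big)_+^2\le18\,\theta(t)+3\sum_jc_j(\eta_j-G_j)^2.
\end{equation}
The variables $G_j$ and $G_k$ are jointly Gaussian and standard, with correlation $\rho_{jk}$. The Hermite expansion of $\chi$ shows that the covariance of $\chi(G_j)$ and $\chi(G_k)$ is at most $|\rho_{jk}|v$. By symmetry,
$$
\E\big(\chi(G_j)-\chi(G_k)\big)_+^2=\frac12\,\E\big(\chi(G_j)-\chi(G_k)\big)^2\ge(1-|\rho_{jk}|)v\ge\frac v2(1-\rho_{jk}^2).
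$$
Taking expectations in (\ref{eq-chi}) and using (\ref{eq-deficit}), we arrive at $v\varepsilon/4\le-18\log V$. So we may take for $\alpha_0$ the smaller of the two values of $v/72$.
\end{proof}

The quantity $\varepsilon$ is well suited for selecting a nearly orthonormal basis among the $u_j$. We do this by determinantal sampling (see, e.g., \cite{Lyons}).

\begin{lem}\label{lem-sampling}
For all $x_1,\dots,x_m\in N^{-1/2}\{\pm1\}^N$,
$$
\kappa(N)\le2\varepsilon+2\sum_jc_j\|x_j-u_j\|^2.
$$
\end{lem}

\begin{proof}
Choose an $N$-element set $J\subset[m]$ at random, with probability equal to the square of the corresponding minor of $U$. By the Cauchy--Binet formula this is a probability distribution, and $\E\prod_{j\in J}t_j=\det(\sum_jc_jt_ju_ju_j^T)$. Varying one or two of the $t_j$ and keeping the others equal to $1$, we find
$$
\prob\{j\in J\}=c_j,\qquad\prob\{j,k\in J\}=c_jc_k(1-\rho_{jk}^2)\quad(j\ne k).
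$$
Let $W$ and $X$ be the square matrices with columns $u_j$ and $x_j$, $j\in J$. Then
$$
\E\|W^TW-I\|^2=\varepsilon,\qquad\E\|X-W\|^2=\sum_jc_j\|x_j-u_j\|^2.
$$
Since $|\sigma-1|\le|\sigma^2-1|$ for $\sigma\ge0$, the polar decomposition of $W$ provides $O\in O(N)$ with $\|W-O\|\le\|W^TW-I\|$. Hence $\kappa(N)\le\|X-O\|^2\le2\|W^TW-I\|^2+2\|X-W\|^2$, and we take expectations.
\end{proof}

\section{Lower bounds}\label{sec-lower}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm-main}]
Let $P$ be a polytope. By affine invariance we may assume that $P$ contains $\B^n$ and satisfies the volume bound in Ball's theorem. Put
$$
N=n+1,\quad e^{\delta}=\Lambda_*(P)/\beta_n\qquad\mbox{or}\qquad N=n,\quad e^{\delta}=n^{n/2}\Lambda_*(P)
$$
in the general and in the symmetric case, respectively. By Theorem \ref{thm-affine} it suffices to prove that
\begin{equation}\label{eq-goal}
\kappa(N)\le(4/\alpha_0+16)\,\delta.
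\end{equation}

{\em Step 1.} Let $f$ be the exponential density in the general case and the uniform density in the symmetric case. We find weights $w_j>0$ with sum $N$, and vectors $x_j\in N^{-1/2}\{\pm1\}^N$ and $y_j\in\B^N\setminus\{0\}$, such that
\begin{equation}\label{eq-setup}
V:=\int_{\R^N}\prod_jf(y_j^Tz)^{w_j}dz\le1,\qquad V\,\Big|\det\sum_jw_jx_jy_j^T\Big|=e^{-\delta}.
\end{equation}

In the general case let $a_j$ be the area vectors of $P$, let $h_j=h_P(a_j)\ge\|a_j\|$, and let the $s_j$ attain the maximum in (\ref{eq-M}). Set
$$
w_j=\frac{Nh_j}{n\vol_n(P)},\qquad x_j=\frac{(s_j,1)}{\sqrt N},\qquad y_j=\frac{(\sqrt n\,a_j/h_j,\,1)}{\sqrt N}.
$$
Then $\sum_jw_jy_j=\sqrt N\,e_N$. So the integrand at $z=(x,t)$ is $e^{-\sqrt Nt}$ if $t>0$ and $-\sqrt n\,x$ is interior to $tP$, and it vanishes otherwise. Consequently
$$
V=\frac{n!\,\vol_n(P)}{n^{n/2}N^{N/2}}\le1.
$$
The matrix $\sum_jw_jx_jy_j^T$ has last row $e_N^T$ and upper left block $(\sqrt n\vol_n(P))^{-1}\sum_js_ja_j^T$. Its determinant thus has absolute value
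\begin{equation}\label{eq-detA}
2^nn^{-n/2}\vol_n(P)^{-n}M(\Pi P),
\end{equation}
and (\ref{eq-setup}) follows.

In the symmetric case we keep one area vector $a_j$ from each opposite pair, and choose sign vectors with $M(\Pi P)=|\det\sum_js_ja_j^T|$. Set $w_j=2h_j/\vol_n(P)$, $x_j=s_j/\sqrt n$ and $y_j=a_j/h_j$. Then $V=2^{-n}\vol_n(P)\le1$, and the determinant is again given by (\ref{eq-detA}). So (\ref{eq-setup}) holds here as well.

{\em Step 2.} The matrix $B=\sum_jw_jy_jy_j^T$ is positive definite with trace at most $N$, so $\det B\le1$. Write $B^{-1/2}y_j=r_ju_j$ with $r_j>0$ and $\|u_j\|=1$, and let $c_j=w_jr_j^2$. Then $\sum_jc_ju_ju_j^T=I$, and we are in the setting of Section \ref{sec-BL}.

Let $A=\sum_jw_jr_jx_ju_j^T$, and let $\nu$ be the sum of its singular values. By the Cauchy--Schwarz inequality, $\nu\le\sum_jw_jr_j\le N$, so $|\det A|\le(\nu/N)^N\le1$. Thus, in the identity
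\begin{equation}\label{eq-three-factors}
e^{-\delta}=V\cdot\sqrt{\det B}\cdot|\det A|,
\end{equation}
each factor on the right is at most $1$. In particular $\nu\ge Ne^{-\delta/N}\ge N-\delta$. Choose $O\in O(N)$ with $\sum_jw_jr_jx_j^TOu_j=\nu$. Then
$$
\sum_jw_j\|x_j-r_jOu_j\|^2=2N-2\nu\le2\delta.
$$
Since $r_j\|x_j-Ou_j\|\le|r_j-1|+\|x_j-r_jOu_j\|\le2\|x_j-r_jOu_j\|$, this implies
\begin{equation}\label{eq-close}
\sum_jc_j\|x_j-Ou_j\|^2\le8\delta.
\end{equation}

{\em Step 3.} Let $b_i$ be the eigenvalues of $B$, with orthonormal eigenvectors $v_i$. Then $r_j^2=\sum_i(v_i^Ty_j)^2b_i^{-1}$ and $\sum_i(v_i^Ty_j)^2\le1$. The function $\varphi(x)=x\log x$ is convex with $\varphi(0)=0$ and $\varphi(x)\ge x-1$. Hence
$$
0=\sum_jw_j(r_j^2-1)\le\sum_jw_j\varphi(r_j^2)\le\sum_ib_i\varphi(b_i^{-1})=-\log\det B,
$$
that is, $1\le\prod_jr_j^{c_j}\le(\det B)^{-1/2}$.

We substitute $B^{-1/2}z$ for $z$ in the integral $V$. Let $f_j$ be as in Proposition \ref{prop-BL}, with $l_j=r_j$ in the general case and $l_j=1/r_j$ in the symmetric case. In both cases $\prod_jf(r_ju_j^Tz)^{w_j}=\prod_jl_j^{c_j}f_j(u_j^Tz)^{c_j}$, where in the symmetric case we use $\sum_jw_j=\sum_jc_j$. Therefore
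$$
V\le(\det B)^{-1/2}\prod_jl_j^{c_j}\cdot e^{-\alpha_0\varepsilon}\le(\det B)^{-1}e^{-\alpha_0\varepsilon}.
$$
By (\ref{eq-three-factors}), $V\det B\ge V^2\det B\ge e^{-2\delta}$, and so $\varepsilon\le2\delta/\alpha_0$.

The vectors $Ou_j$ have the same value of $\varepsilon$ as the $u_j$. Lemma \ref{lem-sampling} applied to them, together with (\ref{eq-close}), gives (\ref{eq-goal}).
\end{proof}

\section{Symmetric bodies in three dimensions}\label{sec-three}

In $\R^3$ there are only four pairs of opposite sign vectors. This allows us to reduce the problem to sections of a four-dimensional box. Let $x_1,\dots,x_4$ be the vectors in $\{\pm1\}^3$ whose coordinates have product $1$. They satisfy $\sum_jx_j=0$ and $\sum_jx_jx_j^T=4I$, and any three of them have determinant $\pm4$.

\begin{proof}[Proof of Theorem \ref{thm-three}]
The octahedron $C=\conv\{\pm e_1,\pm e_2,\pm e_3\}$ has volume $\frac43$ and area vectors $\pm x_j/2$. By (\ref{eq-M}), $M(\Pi C)\ge8$, so $\Lambda_*(C)\le\frac29$. By Theorem \ref{thm-affine} it remains to show that $\Lambda_*(P)\ge\frac29$ for every polytope $P\in\CK_o^3$.

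Consider the minimum of $\sum_{j=1}^4h_P(v_j)$ subject to $\det\sum_jv_jx_j^T=1$. After applying a linear map to $P$, we may assume that the minimum is $3$ and is attained at vectors $v_j$ with $\sum_jv_jx_j^T=I$. By homogeneity,
\begin{equation}\label{eq-min}
3\,\Big|\det\sum_jv_j'x_j^T\Big|^{1/3}\le\sum_jh_P(v_j')\qquad\mbox{for all }v_1',\dots,v_4'\in\R^3.
\end{equation}
Write $M(\Pi P)=|\det\sum_ia_is_i^T|$, with one area vector $a_i$ from each opposite pair. Replacing $(a_i,s_i)$ by $(-a_i,-s_i)$ where necessary, we may assume that each $s_i$ is one of the $x_j$. Let $v_j'$ be the sum of the $a_i$ with $s_i=x_j$. Then (\ref{eq-min}) gives $3M(\Pi P)^{1/3}\le\sum_ih_P(a_i)=\frac32\vol_3(P)$. Hence $\Lambda_*(P)\ge8/\vol_3(P)$, and we must show that $\vol_3(P)\le36$.

The condition $\sum_jv_jx_j^T=I$ means that $v_j=x_j/4+v_0$ for some vector $v_0$. The numbers $\xi_j=1-x_j^Tv_j=\frac14-x_j^Tv_0$ therefore satisfy $\sum_j\xi_j=1$ and $\sum_j\xi_jv_j=0$. Replacing a single $v_j$ by $(1+t)v_j$, we get from (\ref{eq-min}) that
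$$
3\,|1+t(1-\xi_j)|^{1/3}\le3+(|1+t|-1)\,h_P(v_j).
$$
Small values of $|t|$ give $h_P(v_j)=1-\xi_j$, and $t=-2$ gives $0\le\xi_j\le1$.

Relabel so that $(\xi_1,\xi_2,\xi_3,\xi_4)=(a,b,c,d)$ with $a\ge b\ge c\ge d$. From $\det(I-v_1x_1^T)=a$ we get $|\det(v_2,v_3,v_4)|=a/4$. Now $P$ lies in the intersection of the slabs $|v_j^Tz|\le1-\xi_j$. In the coordinates $y_j=v_j^Tz$, $j=2,3,4$, this gives $\vol_3(P)\le4J$, where
$$
J=\frac1a\vol_3\big\{y:\ |y_j|\le1-\xi_j\ (j=2,3,4),\ \ |by_2+cy_3+dy_4|\le a(1-a)\big\}.
$$
We claim that $J\le9$. If $a=1$, then $J=8$. Otherwise we may assume by continuity that $d>0$.

Let $\ell_j=\xi_j(1-\xi_j)$ and $q=bc+bd+cd$. Then $abcd\,J$ is the volume of the part of the box $\prod_{j=2}^4[-\ell_j,\ell_j]$ on which the coordinate sum has absolute value at most $\ell_1$. We have $\ell_2+\ell_3+\ell_4-\ell_1=2q$ and
$$
q-\ell_4=bc-ad,\qquad q-\ell_3=bd-ac\le0,\qquad q-\ell_2=cd-ab\le0.
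$$
So each of the two corners that are cut off has volume $\frac43\big(q^3-(bc-ad)_+^3\big)$. Since $\ell_2\ell_3\ell_4=bcd\,(a+q-bcd)$, it follows that
\begin{equation}\label{eq-J}
J=\frac8a\Big(a+q-bcd-\frac{q^3-(bc-ad)_+^3}{3bcd}\Big).
\end{equation}

Suppose first that $bc\le ad$. As $q^2\ge3bcd(b+c+d)=3bcd(1-a)$, we obtain $J\le8(1+q-bcd/a)$. Moreover $cd/a\le(c+d)/2$, and so
$$
q-\frac{bcd}a=b(c+d)+\frac{cd}a(a-b)\le\frac{(a+b)(c+d)}2\le\frac18.
$$
Thus $J\le9$.

If $bc>ad$, then expanding (\ref{eq-J}) with the aid of $a+b+c=1-d$ yields
$$
J=8(1-d)(1+2d)-\frac{8(1-d)d^2}{3abc}\big((a+b+c)^2-3(ab+ac+bc)\big).
$$
The last bracket is nonnegative, and $8(1-d)(1+2d)=9-(4d-1)^2\le9$. This proves the claim and the theorem.
\end{proof}

\end{document}
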